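\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}[theorem]{Conditions}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cEnd}{{\mathcal E}nd\,}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
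\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\g}{\bar g}
\newcommand{\h}{\bar h}
\newcommand{\ep}{\varepsilon}
\newcommand{\hE}{\widehat E}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{Coherent systems and Brill-Noether loci of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14H51, 14H60}
\keywords{Algebraic curves, stable bundles, coherent systems,
Brill-Noether loci, Petri map}
\maketitle

\hfill\begin{minipage}[t]{200pt}\scriptsize
Muchos pocos hacen un mucho (Don Quijote, Book 2, Chapter VII)

Many littles make a much.
\end{minipage}

\section{Introduction}\label{sec:intro}

On a general curve, a variety of linear series whose Brill-Noether number
is positive is irreducible, and its dimension is that number. A basic aim
of higher rank Brill-Noether theory is to find out how much of this
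statement survives for the loci $B(n,d,k)$ of stable bundles of rank $n$
and degree $d$ with $k$ independent sections, and for the moduli spaces of
coherent systems of type $(n,d,k)$. In both cases the expected dimension is
$$
\beta(n,d,k)=n^2(g-1)+1-kk^\vee,\qquad k^\vee=k-d+n(g-1).
$$
It is customary to represent $(n,d,k)$ by the point $(d/n,k/n)$ of the
\emph{Brill-Noether map}, and one would like theorems which depend only on
this point. In this paper we prove irreducibility and the dimension formula
on open regions of the map reaching to arbitrarily large values of $k/n$,
for all large ranks at once.

Bradlow, Garc\'{\i}a-Prada, Mu\~noz and Newstead \cite{BGMN} proposed to
approach these questions through the stability parameter $\alpha$ for
coherent systems. One describes the moduli space $G_L$ for large $\alpha$
and then follows the flips down to $\alpha=0$. In this way they settled
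irreducibility and dimension for $k\le3$ on a Petri curve. Later work gave
such results for $k\le n$ and $\alpha$ beyond an explicit bound
\cite{BGMMN1}, for $d\le 2n$ \cite{BGN,BGMMN2}, and for $k=n+1$ \cite{BBN}.
The first and last of these papers also study the space $U(n,d,k)$ of
coherent systems $(E,V)$ for which $E$ is stable and $(E,V)$ is
$\alpha$-stable for every allowable $\alpha$. It is an open subset of every
member of the family of moduli spaces.

When $k/n$ is large, no comparable description of $G_L$ is available.
Teixidor i Bigas \cite{T} and Mercat \cite{M} construct, in a wide range,
\emph{one} component of $B(n,d,k)$ of the expected dimension (see also
\cite{CLT}). These constructions give no information on other components,
and components of larger dimension do occur on general curves
\cite{BeF,BH}. We refer to \cite[section 2]{N} for the resulting open
questions. Our first theorem deals with all components.

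\begin{theorem}\label{thm:main1}{\bf [Theorem \ref{thm:systems} and
Corollary \ref{cor:U}]}
For every integer $\Lambda\ge2$ there are $\ep>0$, $g_0$ and $n_0$ with the
following property. Let $X$ be a very general curve of genus $g\ge g_0$,
and suppose that
$$
n\ge n_0,\qquad n\le k\le\Lambda n,\qquad d\ge(1-\ep)n(g-1).
$$
Then $U(n,d,k)$, if non-empty, is an irreducible local complete
intersection of dimension $\beta(n,d,k)$, whose singular locus has
codimension at least $\ep n(g-1)$. It is non-empty whenever
$k\ge(1+\frac1\Lambda)n$.
\end{theorem}

Closer to the Riemann-Roch line, no stability condition on the sections is
needed, and we obtain

\begin{theorem}\label{thm:main2}{\bf [Theorem \ref{thm:loci}]}
For every integer $\Lambda\ge2$ there are $\ep>0$, $g_0$ and $n_0$ with the
following property. Let $X$ be a very general curve of genus $g\ge g_0$,
and suppose that
$$
n\ge n_0,\qquad 1\le k\le\Lambda n,\qquad 1\le k^\vee\le\ep n\log g.
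$$
Then $B(n,d,k)$ is non-empty, irreducible, normal and Cohen-Macaulay, of
dimension $\beta(n,d,k)$.
\end{theorem}

The essential point is that the constants depend only on $\Lambda$. The
curve is fixed first, and the rank and the number of sections are then
allowed to grow without bound. The number $kk^\vee$ of conditions imposed
is quadratic in the rank, and in Theorem \ref{thm:main1} it can be a fixed
positive fraction of the dimension of the moduli space $M(n,d)$ of stable
bundles.

These results fall short of a full Brill-Noether theorem in two ways. The
constant $\ep$ is small, so that we do not come near the curve $\beta=0$,
and the ranks $n<n_0$ are not covered.

A hypothetical extra component is hard to follow through flips or through a
degeneration of the curve, and we do neither. The proof has instead the
following ingredients.
\begin{itemize}
\item {\it Relations between sections of general bundles are long.} For a
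general pair $E^-\subset E^+$ of bundles of slope near $g-1$, the kernel of
the Petri map of the pair contains no tensor whose rank is at most a given
multiple of $\rk E^\pm$ (section \ref{sec:general}). This rests on two
estimates from hyperbolic geometry, given in section \ref{sec:hyp}.
\item {\it Every large family of bundles is close to a general one.} Given
any subvariety of $M(n,d)$ whose codimension is a small fraction of
$n^2(g-1)$, we obtain a general pair from its general member by removing a
subbundle and a quotient of small rank (section \ref{sec:families}). Some
sections are lost in the process, but the loss is outweighed by new
conormal directions.
\item {\it Components with few relations come from one connected family.}
This is a family of Hecke modifications of a general bundle (section
\ref{sec:systems}).
\end{itemize}
The applications to Brill-Noether loci are in section \ref{sec:loci}.

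All curves are complex and projective, and they are smooth and irreducible
unless the contrary is stated. A very general point is a point outside a
countable union of proper closed subsets. We write $\g=g-1$ for a curve $X$
of genus $g$, and $\h=h-1$ for an auxiliary curve $Y$ of genus $h$. We put
$E^\vee=E^*\ox K$. The \emph{rank} of $\tau\in H^0(A)\ox H^0(B)$ is its
rank as a tensor, and $\pi(\tau)\in H^0(A\ox B)$ is its image under
multiplication.

\section{Definitions and basic facts}\label{sec:basic}

\subsection{Coherent systems}

A coherent system of type $(n,d,k)$ is a pair $(E,V)$, where $E$ is a
bundle of rank $n$ and degree $d$ and $V\subset H^0(E)$ has dimension $k$.
Let $G^s=G^s(n,d,k)$ be the moduli space of those for which $E$ is stable.
This is the open subset of the space $G_0$ of \cite{BGMN} which lies over
$B(n,d,k)$. We write $\beta=\beta(n,d,k)$ and use the following standard
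facts (see \cite[section 3]{BGMN}).
\begin{itemize}
\item Locally in the \'etale topology, $G^s$ is defined by $q$ equations in
a smooth variety of dimension $\beta+q$. So its components have dimension
at least $\beta$, and it is a local complete intersection where equality
holds.
\item $G^s$ is smooth of dimension $\beta$ at $(E,V)$ if and only if the
Petri map $\pi:V\ox H^0(E^\vee)\to H^0(E\ox E^\vee)$ is injective.
\end{itemize}
Recall that $\alpha$-stability is defined by the slope $(d+\alpha k)/n$.
For $k\ge n$, it follows that $U(n,d,k)$ is the open subset of $G^s$
defined by the condition
$$
\dim(V\cap H^0(F))\le\frac kn\rk F\quad\text{for every subbundle }
F\subset E.
$$
We shall work with a larger space.

\begin{definition}\label{def:GLambda}
We denote by $G^\Lambda(n,d,k)$ the set of $(E,V)\in G^s$ such that
$\dim(V\cap H^0(F))\le\Lambda\rk F$ for every subbundle $F\subset E$.
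\end{definition}

This set is open, since its complement is defined by the existence of a
subspace of $V$, of dimension $t$ say, which generates a subsheaf of rank
less than $t/\Lambda$.

\subsection{Conormal spaces}

The cotangent space of $M(n,d)$ at $E$ is $H^0(E\ox E^\vee)$.

\begin{lemma}\label{lem:conormal}
Let $Z\subset M(n,d)$ be an irreducible subvariety and let $N$ be its
conormal space at a very general point $E$. Then $N$ contains
\begin{enumerate}
\item $\pi(H^0(E)\ox H^0(E^\vee))$;
\item for every subbundle $F\subset E$, the space $H^0(F\ox(E/F)^\vee)$,
whose dimension is at least $-\chi(F^*\ox E/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h^0$ is constant on $Z$ near $E$, all sections of $E$ extend along
every vector of $T_EZ$. This gives (i). For (ii), stratify each of the
countably many relative Quot schemes over $Z$ by varieties which are either
smooth over $Z$ or do not dominate $Z$. As $E$ is very general, $F$ lies in
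a stratum of the first kind. So $T_EZ$ maps to zero in $H^1(F^*\ox E/F)$,
and we conclude by Serre duality.
\end{proof}

Taking $Z=M(n,d)$, we recover two well known open properties.

\begin{corollary}\label{cor:general}
A general bundle $E$ has $h^0(E)h^1(E)=0$, and
$\mu(E/F)-\mu(F)\ge\g$ for every proper non-zero subbundle $F$.
\end{corollary}

We shall also use freely the fact that tensor products of semistable
bundles are semistable, so that $\mu_{\max}$ and $\mu_{\min}$ are additive
on tensor products.

\section{Two estimates from hyperbolic geometry}\label{sec:hyp}

In this section curves carry their metrics of curvature $-1$.

\subsection{Sections of semistable bundles}

\begin{definition}
A curve of genus $g$ has property $(R_\delta)$ if
$h^0(F)\le\delta\g\rk F$ for every semistable bundle $F$ with
$\chi(F)\le0$.
\end{definition}

Let $F$ be any bundle on such a curve, and let $F_+$ be the step of its
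Harder-Narasimhan filtration which contains the factors of slope greater
than $\g$. Applying $(R_\delta)$ to the factors or to their Serre duals, we
get
\begin{equation}\label{eq:HN}
h^0(F)\le\chi(F_+)+\delta\g\rk F,
\end{equation}
and in particular
\begin{equation}\label{eq:mumax}
h^0(F)\le\big(\max\{\mu_{\max}(F)-\g,0\}+\delta\g\big)\rk F.
\end{equation}
The next lemma is the elementary limit multiplicity argument of DeGeorge
and Wallach \cite{DW}, applied to forms of weight at most one.

\begin{lemma}\label{lem:bergman}
A curve with injectivity radius at least $R$ has property $(R_\delta)$ for
$\delta^{-1}=2\log\cosh(R/2)$.
\end{lemma}

\begin{proof}
We can suppose that $F$ is stable, and give it a Hermitian metric with
constant central curvature \cite{NS,Do}. Identify the disc of radius $R$
around a point $x$ with $\{|z|<\tanh(R/2)\}$ in the Poincar\'e disc. There
$F$ has a holomorphic frame in which the squared norm of a section is
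$|f(z)|^2(1-|z|^2)^w$, with $w=\mu(F)/\g\le1$. The area form is
$4(1-|z|^2)^{-2}$ times the Euclidean one, and $|f|^2$ is subharmonic.
Hence every $s\in H^0(F)$ satisfies
$$
\|s\|^2_{L^2}\ge|s(x)|^2\int_0^{\tanh(R/2)}\frac{8\pi\rho\,d\rho}{1-\rho^2}
=\frac{4\pi}{\delta}\,|s(x)|^2 .
$$
Evaluation at $x$ has rank at most $\rk F$, so an orthonormal basis
$\{s_i\}$ satisfies $\sum|s_i(x)|^2\le\delta\rk F/4\pi$. Now integrate over
the curve, which has area $4\pi\g$.
\end{proof}

\begin{corollary}\label{cor:R}
There is a constant $C_0\ge1$ such that a very general curve of large genus
$g$ has property $(R_\delta)$ for $\delta=C_0/\log g$.
\end{corollary}

\begin{proof}
In every large genus there is a closed hyperbolic surface whose systole is
at least a fixed positive multiple of $\log g$ \cite{BS,KS}. So one curve
has the property. The relative moduli spaces of semistable bundles are
projective, so for each $(n,d,k)$ the curves which carry a semistable
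bundle of rank $n$ and degree $d$ with $k$ independent sections form a
closed set.
\end{proof}

\subsection{Degrees of generated bundles}

Let $Y$ be a curve of genus $h$ and let $\lambda_1$ be the first non-zero
eigenvalue of its Laplacian. Given a homomorphism $U\ox\cO\to F$ and a
non-zero subspace $U'\subset U$, we call the rank of the subsheaf generated
by $U'$, divided by $\dim U'$, the \emph{ratio} of $U'$. We say that the
homomorphism is \emph{$\theta$-spread} if all ratios are at least $\theta$.

Part (i) of the following lemma is a form of the extension to vector
bundles, due to Arezzo, Ghigi and Loi \cite{AGL}, of the inequality of Yang
and Yau \cite{YY}. It uses the balanced maps of Wang \cite{W}. We include a
proof, since our spaces of sections need not be complete.

\begin{lemma}\label{lem:degree}
Let $0\to S\to U\ox\cO\to J\to0$ be an exact sequence of bundles on $Y$,
with $\dim U=t$ and $\rk J=r$.
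\begin{enumerate}
\item If all proper non-zero subspaces of $U$ have ratio greater than
$r/t$, then $\deg J\ge\lambda_1\h\,r(t-r)/t$.
\item If $U\ox\cO\to J$ and $U^*\ox\cO\to S^*$ are both $\theta$-spread,
with $0<\theta\le\frac12$, then $\deg J\ge\frac12\lambda_1\h\,\theta t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a metric on $U^*$ and let $\xi_y$ be a unit vector of the line
$\bigwedge^rJ_y^*\subset\bigwedge^rU^*$. The function
$\gamma\mapsto\int_Y\log\|\gamma\xi_y\|$ is geodesically convex on the
symmetric space of $\mathrm{SL}(U^*)$. Take a non-zero traceless Hermitian
operator with distinct eigenvalues $c_1>c_2>\cdots$. Let $U_j\subset U$ be
the annihilator of the eigenspaces with eigenvalue less than $c_j$, and let
$r_j$ be the rank of the subsheaf it generates. The slope at infinity along
the corresponding ray is the area of $Y$ times
$$
\sum_j(c_j-c_{j+1})\Big(r_j-\frac rt\dim U_j\Big)>0.
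$$
So the function has a minimum. In the metric which this defines, the
orthogonal projections $\Pi_y$ onto $J^*_y$ have mean value
$\frac rt\mathrm{Id}$. In the Hilbert-Schmidt norm
$\|\Pi_y-\frac rt\mathrm{Id}\|^2=r(t-r)/t$, and
$\int_Y\|d\Pi\|^2=4\pi\deg J$ because $J^*$ is a holomorphic subbundle. The
result follows from the Poincar\'e inequality.

(ii) Among the non-zero subspaces of $U$ of minimal ratio, choose $U_1$ of
minimal dimension. Let $J_1$ be the saturation of the subsheaf it
generates, and repeat the construction with $U/U_1$ and $J/J_1$. We obtain
filtrations whose factors have dimensions $t_1,\dots,t_q$ and ratios
$\theta\le p_1\le\dots\le p_q$. The subspace $(U/U_{q-1})^*$ of $U^*$ has
ratio $1-p_q$ in $S^*$, so $p_q\le1-\theta$. Applying (i) to the subsheaves
generated in the factors gives
$\deg J\ge\lambda_1\h\sum t_jp_j(1-p_j)\ge\frac12\lambda_1\h\,\theta t$.
\end{proof}

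\subsection{Auxiliary curves}

Consider the principal congruence subgroups of large prime level $p$ in the
group of units of norm one of an order in a fixed indefinite quaternion
division algebra over $\mathbb Q$. The corresponding compact curves have
$\h$ proportional to $p(p^2-1)$ and systole at least $\frac43\log h-O(1)$
\cite[section 4]{BS}. They satisfy $\lambda_1\ge\frac3{16}$ by Selberg's
theorem \cite{Se} and the Jacquet-Langlands correspondence \cite{JL}. Lemma
\ref{lem:bergman} and Bertrand's postulate therefore give

\begin{lemma}\label{lem:aux}
For each $\eta>0$ there is an integer $a$ such that, for every $m\ge1$,
there is a curve $Y$ with property $(R_\eta)$, with $\lambda_1\ge\frac16$,
and whose genus satisfies $m\le\eta\h$ and $8h\le am$.
\end{lemma}

\section{Products of sections of general bundles}\label{sec:general}

In this section we fix an integer $\lambda\ge1$ and put
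$\theta=1/(24\lambda)$ and $\eta=1/(1000\lambda)$. We write $a(\lambda)$
for the integer given by Lemma \ref{lem:aux}.

\subsection{Two independent bundles}

\begin{proposition}\label{prop:indep}
Let $m$ and $Y$ be as in Lemma \ref{lem:aux}, and let $(A,B)$ be a general
pair of bundles on $Y$ of rank $n$ with $\chi(A)=\chi(B)=mn$. Then
$\pi(\tau)\ne0$ for every non-zero $\tau\in H^0(A)\ox H^0(B)$ of rank at
most $\lambda n$.
\end{proposition}

\begin{proof}
We consider only stable bundles which satisfy Corollary \ref{cor:general}.
For these $h^0=mn$, and a subsheaf of rank $r$ has slope at most
$m+\h r/n$.

We claim that every space $U$ of at most $\lambda n$ sections of such a
bundle is $\theta$-spread. Take a subspace of $U$ of minimal ratio $p$, and
of minimal dimension among these. Let $r$ be the rank of the subsheaf it
generates. If $p\le\frac12$, Lemma \ref{lem:degree}(i) gives
$\h/12\le m+\h r/n$. Hence $r\ge n/24$ and $p\ge\theta$, proving the claim.

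Now fix $A$. For $U\subset H^0(A)$ of dimension $t$, with
$1\le t\le\lambda n$, let $R$ be the cokernel of $A^*\to U^*\ox\cO$ modulo
its torsion. A tensor $\tau$ of rank $t$ with $\pi(\tau)=0$ determines such
a $U$ and a homomorphism $f:R\to B$ which embeds $U^*$ in $H^0(B)$. The
subspaces $U$ depend on fewer than $tmn$ parameters. It is therefore enough
to show that, for fixed $U$, the bundles $B$ admitting such an $f$ form a
set of codimension at least $tmn$. The deformations of $B$ along which $f$
extends form the kernel of
$$
f^*:\Ext^1(B,B)\lra\Ext^1(R,B),
$$
so by generic smoothness it suffices to prove that $\rk f^*\ge tmn$.

Let $R'=\ker f$. As there is no $\Ext^2$ on a curve, the cokernel of $f^*$
is $\Ext^1(R',B)$. Thus
$$
\rk f^*=h^0(R\ox B^\vee)-h^0(R'\ox B^\vee).
$$
Since $B$ is stable, $(R'\ox B^\vee)_+=R''\ox B^\vee$ for some subbundle
$R''\subset R'$. Putting $J=R/R''$, we obtain from (\ref{eq:HN})
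$$
\rk f^*\ge\chi(J\ox B^\vee)-\eta\h tn\ge n(\deg J-mt-\eta\h t).
$$
Let $S$ be the kernel of $U^*\ox\cO\to J$. The map $U^*\ox\cO\to B$ factors
through $J$, and $U\ox\cO\to A$ factors through $S^*$. By the claim, Lemma
\ref{lem:degree}(ii) applies, and gives $\deg J\ge\h t/(288\lambda)$. This
exceeds $3\eta\h t$, and $m\le\eta\h$. So $\rk f^*\ge tmn$.
\end{proof}

\subsection{Pairs}

In the Petri map the two factors are far from independent. We separate them
by placing them on different components of a nodal curve.

By a \emph{pair} we mean from now on an injective homomorphism
$\psi:E^-\to E^+$ between bundles of the same rank. The pairs with given
rank and degrees form a smooth irreducible stack $\cP$, since the Quot
schemes of torsion quotients of a bundle on a curve are smooth and
irreducible.

\begin{definition}\label{def:test}
A \emph{$t$-test divisor} for a pair is a reduced divisor $\Delta$,
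disjoint from the support of $E^+/E^-$, with the following property. For
every non-zero $\tau\in H^0(E^+)\ox H^0((E^-)^\vee)$ of rank at most $t$,
there is a point $x\in\Delta$ with $\pi(\tau)(x)\notin\psi(x)\ox K_x$. A
$t$-test divisor for a bundle $E$ is one for the pair $E\subset E$.
\end{definition}

In particular, if a $t$-test divisor exists, then $\pi(\tau)\ne0$ for all
such $\tau$. Note that, if $E_1^-\subset E^-\subset E^+\subset E_1^+$, a
test divisor for the outer pair is one for the inner pair.

\begin{proposition}\label{prop:test}
Let $X$ be a very general curve of genus $g$, let $n\ge2$ and let $m$ be an
integer with $1\le m\le g/a(\lambda)$. Consider pairs of rank $n$ and fixed
degrees such that $\chi(E^+)\le mn$ and $\chi(E^-)\ge-mn$. There is a
$\lambda n$-test divisor of degree at most $a(\lambda)m$ in each of the
following cases:
\begin{enumerate}
\item $E^-=E^+(-D)$, where the bundle $E^+$ and the effective divisor $D$
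are general;
\item the pair is general in $\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (i) when $\chi(E^+)=mn$ and $\deg D=2m$. Take $Y,A,B$ as in
Proposition \ref{prop:indep}. Choose a set $\Sigma$ of $g+1-2h\ge6\h$
points of $Y$, and let $X_0$ be the nodal curve of genus $g$ obtained by
gluing two copies $Y_1,Y_2$ of $Y$ along $\Sigma$. Choose reduced divisors
$D_i\subset Y_i-\Sigma$ of degree $m$ such that $A(-D_1)$ and $B(-D_2)$
have no cohomology, and put $D=D_1+D_2$. Define $E^+$ on $X_0$ by
$$
E^+|_{Y_1}=A,\qquad E^+|_{Y_2}=B^\vee(D_2+\Sigma),
$$
with general gluing maps, and put $E^-=E^+(-D)$. The bundle
$(E^-)^\vee=(E^-)^*\ox\omega_{X_0}$ restricts to $A^\vee(D_1+\Sigma)$ on
$Y_1$ and to $B$ on $Y_2$. It follows that $E^+$ and $(E^-)^\vee$ have
$h^1=0$, and that restriction gives isomorphisms
$$
H^0(E^+)\cong H^0(A),\qquad H^0((E^-)^\vee)\cong H^0(B).
$$
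At a node $x$, the product of a tensor $\tau$ on $X_0$ has the same value
in $A_x\ox B_x$ as its product on $Y$. The line spanned there by $\psi$ is
given by the gluing map, so it is a general line $l_x\subset A_x\ox B_x$.

Let $\Delta$ consist of $6\h$ of the nodes. The bundle $A\ox B$ is
semistable of slope less than $3\h$, so a non-zero section is non-zero at
more than $3\h$ points of $\Delta$. For its values to lie in $l_x$ for all
$x\in\Delta$ therefore imposes at least $3\h(n^2-1)>2\h n^2$ conditions on
the lines. By (\ref{eq:mumax}), $h^0(A\ox B)\le2\h n^2$. So for general
lines there is no such section, and by Proposition \ref{prop:indep} the set
$\Delta$ has the property in Definition \ref{def:test}.

This property is open in families of curves, pairs and marked points for
which $h^1(E^+)=h^0(E^-)=0$, because the tensors of rank at most
$\lambda n$ form a closed cone. Bundles on $X_0$ extend to a smoothing, so
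the property holds on some smooth curve, and hence for general data on a
general curve.

For the remaining cases of (i), take a general $D'$ of degree $2m-\deg D$.
The numerical hypotheses allow us to choose
$E^+\subset E_1^+\subset E^+(D')$ with $\chi(E_1^+)=mn$, and then
$E_1^+(-D-D')\subset E^-$. When the lengths of $E_1^+/E^+$ at the points of
$D'$ are fixed, these data form an irreducible family. It dominates both
the choices of $(E^+,D)$ and those of $(E_1^+,D+D')$, so the first case
applies.

For (ii), use in the same way the irreducible stack of chains
$E_1^-\subset E^-\subset E^+\subset E_1^+$ with $\chi(E_1^\pm)=\pm mn$. The
general outer pair has a test divisor, by the first case and openness.
\end{proof}

\section{Families of small codimension}\label{sec:families}

We now fix $\Lambda\ge2$ and put
$$
a=a(2\Lambda),\qquad\sigma=\frac1{10^5a^2},\qquad
\ep_0=\frac{\sigma^3}{4\Lambda},\qquad\delta=\frac{C_0}{\log g}.
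$$
The following conditions are in force for the rest of the paper.

\begin{cond}\label{cond}
The curve $X$ is very general and $n\ge1/\sigma$. The genus is so large
that Corollary \ref{cor:R} applies and
$$
1/\g\le\delta\le\ep_0/(2\Lambda),\qquad\ep_0\g\ge\Lambda^3+16.
$$
\end{cond}

\begin{proposition}\label{prop:families}
Suppose that $|d/n-\g|\le\sigma\g$. Let $Z\subset M(n,d)$ be an irreducible
subvariety of codimension $c\le\sigma^3n^2\g$, and let $N$ be its conormal
space at a very general point $E$. Then there are subbundles
$F_0\subset E$ and $F_0'\subset E^\vee$, of ranks $r,r'\ge0$ and with
quotients $P,P'$, such that
\begin{enumerate}
\item the kernel of $N\to H^0(P\ox P')$ has dimension at least
$3\sigma n\g\max\{r,r'\}$;
\item $\pi(\tau)\ne0$ for every non-zero $\tau\in H^0(P)\ox H^0(P')$ of
rank at most $\Lambda n$;
\item if $r=r'=0$, then $E$ has a $\Lambda n$-test divisor of degree at
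most $700a\sigma\g$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Subbundles of large degree}

Among the subsheaves $F\subset E$ of rank at most $2\sigma n$ which
maximise $\deg F-6\sigma\g\rk F$, let $F_0$ be one of largest rank $r$. It
is a subbundle, possibly zero, and $\deg F_0\ge6\sigma\g r$. We have
\begin{equation}\label{eq:cost}
-\chi(F_0^*\ox P)=n\deg F_0-r(d-n\g)-r^2\g\ge3\sigma n\g r.
\end{equation}
By Lemma \ref{lem:conormal}(ii) this is at most $c$, so $r\le\sigma^2n/3$.
It follows that
\begin{itemize}
\item every non-zero subsheaf of $P$ of rank at most $\sigma n$ has slope
less than $6\sigma\g$, by the choice of $F_0$;
\item $\Hom(F_0,P)=0$, since the non-zero quotient bundles of $F_0$ have
slope at least $6\sigma\g$;
\item $\mu_{\max}(P)\le(1+3\sigma)\g$, since by the stability of $E$ a
subsheaf of $P$ of rank $\rho>\sigma n$ has degree at most $(\rho+r)d/n$.
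\end{itemize}
Define $F_0'\subset E^\vee$ in the same way. It has the same properties,
and it corresponds to a subbundle $E_0=(P')^\vee$ of $E$, of corank $r'$.
The subspaces of $N$ which Lemma \ref{lem:conormal}(ii) attaches to $F_0$
and $E_0$ both map to zero in $H^0(P\ox P')$. So (\ref{eq:cost}) and its
dual give (i).

\begin{lemma}\label{lem:lowrank}
For $1\le\rho\le\sigma n$, the sections of $P\ox P'$ of generic rank $\rho$
form a variety of dimension at most $22\sigma n\rho\g$.
\end{lemma}

\begin{proof}
Such a section $\phi$ lies in $I\ox I'$, for subbundles $I\subset P$ and
$I'\subset P'$ of rank $\rho$. A tangent vector to the variety at $\phi$
maps to zero in $(P/I)\ox(P'/I')$. It is therefore a section of the
cokernel of the injection $I\ox I'\to(I\ox P')\oplus(P\ox I')$, and the
dimension is at most
$$
h^0(I\ox P')+h^0(P\ox I')+h^1(I\ox I').
$$
Both $I$ and $I'$ have $\mu_{\max}\le6\sigma\g$, and $\delta\le\sigma$. So
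by (\ref{eq:mumax}) each of the first two terms is at most
$10\sigma n\rho\g$. As $\phi:(I')^*\to I$ is generically an isomorphism,
$I$ and $I'$ have $\mu_{\min}\ge-6\sigma\g$. Applying (\ref{eq:mumax}) to
$(I\ox I')^\vee$, we see that the last term is at most
$2\rho^2\g\le2\sigma n\rho\g$.
\end{proof}

\subsection{Construction of a pair}\label{subsec:pair}

Put $s=\lfloor\sigma n\rfloor\ge\sigma n/2$ and fix a line bundle $L$ of
degree $104\g$. The bundles $E\ox L$, $E^*\ox L$, $E_0\ox L$ and $P^*\ox L$
have $\mu_{\min}>102\g$. So they have $h^1=0$, and their sections take
arbitrary values at any $100\g$ distinct points. Let $\bar N$ be the image
of $N$ in $H^0(P\ox P')=\Hom(E_0,P\ox K)$.

\begin{lemma}\label{lem:corner}
For general $v:(L^{-1})^{\oplus s}\to E_0$ and $\xi:P\to L^{\oplus s}$, the
map $\phi\mapsto\xi\phi v$ is injective on $\bar N$.
\end{lemma}

\begin{proof}
Among the pairs consisting of an $s\times\rho$ matrix and a $\rho\times s$
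matrix, those with product zero have codimension
$$
\min_{0\le i\le\min\{\rho,s\}}\{(\rho-i)(s-i)+is\}\ge\tfrac12s\min\{\rho,s\}.
$$
Let $\phi$ have generic rank $\rho\ge1$. Evaluating at $100\g$ points where
it has this rank, we see that $\xi\phi v=0$ imposes at least
$50\g s\min\{\rho,s\}$ conditions on $(\xi,v)$. For $\rho\le s$ this
exceeds the bound of Lemma \ref{lem:lowrank}. For $\rho>s$ it exceeds
$c\ge\dim\bar N$.
\end{proof}

Choose general $v$ and $\xi$, and choose further $r'+1$ general maps
$L^{-1}\to E$ and $r+1$ general maps $E\to L$. We obtain homomorphisms
$$
F:=F_0\oplus(L^{-1})^{\oplus(s+r'+1)}\lra E\lra
Q:=E/E_0\oplus L^{\oplus(s+r+1)},
$$
where $F$ and $Q$ have the same rank $u=s+r+r'+1\le3\sigma n$. They have
the following properties.
\begin{itemize}
\item[(a)] On every fibre, $F\to E$ is injective, $E\to Q$ is surjective
and $F_0\to Q$ is injective.
\item[(b)] $F\to Q$ is generically an isomorphism.
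\end{itemize}
Indeed, at a given point of $X$ each condition in (a) fails only in
codimension at least $2$. For the third condition, use the last $r+1$ maps
to $L$. For (b), work in a general fibre. The map $E_0\to P$ has rank at
least $n-r-r'\ge s$, so $\xi v$ is invertible. Hence $E$ is the direct sum
of the image of $v$ and $\ker\xi$, and the latter contains $F_0$ and maps
onto $E/E_0$. Together with $F_0$, $r'+1$ general vectors of $\ker\xi$ span
a space which maps onto $E/E_0$ with kernel of dimension $r+1$. The last
$r+1$ linear forms are independent on this kernel. So (b) holds for one
choice, and therefore for the general choice.

Put $E^+=E/F$ and $E^-=\ker(E\to Q)$. By (a) and (b), $E^-\to E^+$ is a
pair of rank $n-u\ge n/2$, and
$$
F_0\subset F,\qquad E^-\subset E_0,\qquad T:=E^+/E^-=Q/F.
$$
Both $\chi(E^+)$ and $-\chi(E^-)$ are at most
$\sigma n\g+105u\g\le316\sigma n\g$. We may therefore apply Proposition
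\ref{prop:test}(ii) with $\lambda=2\Lambda$ and
$m=\lfloor700\sigma\g\rfloor$. It shows that a \emph{general} pair with
these invariants has a $\Lambda n$-test divisor of degree at most
$700a\sigma\g$.

\subsection{Deformations of the pair}

Stratifying as in the proof of Lemma \ref{lem:conormal}, we see that
$(E,F_0,E_0)$ moves in a family over a variety $S$ which is smooth over
$Z$. The subbundles $F_0$ and $E_0$ have no infinitesimal deformations in
$E$, so $S\to Z$ is \'etale at our point. Let $\widetilde S\to S$
parametrise subbundles $F\supset F_0$ and $E^-\subset E_0$. The bundles
$\cHom(F/F_0,E/F)$ and $\cHom(E^-,E_0/E^-)$ are quotients of sums of copies
of $E\ox L$ and $E^*\ox L$, so they have $h^1=0$. Thus $\widetilde S$ is
smooth over $S$ at our point. Its tangent vectors give all the first order
deformations of $(E,\,F_0\subset F,\,E^-\subset E_0)$ whose class in
$H^1(\cEnd E)$ is orthogonal to $N$.

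\begin{lemma}\label{lem:dominant}
The morphism $\widetilde S\to\cP$ is smooth at the point constructed in
section \ref{subsec:pair}.
\end{lemma}

\begin{proof}
We show first that every first order deformation of the pair comes from a
deformation of $(E,\,F_0\subset F,\,E^-\subset E_0)$ whose class lies in
the image of $H^1(\cHom(P,E_0))$. The deformations of the pair form the
first hypercohomology group of
$$
\cEnd E^-\oplus\cEnd E^+\lra\cHom(E^-,E^+).
$$
This map has cokernel $\cExt^1(T,T)$. Writing $\cA$ for its kernel, we have
an exact sequence
$$
H^1(\cA)\lra T\cP\lra H^0(\cExt^1(T,T)).
$$
The sheaf $\cHom(E/F,E^-)\subset\cHom(P,E_0)$ preserves all four
subbundles, and maps to $\cA$ with torsion cokernel. Its $H^1$ therefore
accounts for all of $H^1(\cA)$.

Next, $\cExt^1(T,T)$ is the cokernel of $\cHom(Q,T)\to\cHom(F,T)$. By (a),
$F_0$ is locally a direct summand of $Q$. So any section of $\cExt^1(T,T)$
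is represented by a map $w:F/F_0\to E/F$, defined on an affine
neighbourhood $X_1$ of the support of $T$. On $X_1$, deform $F$ by $w$ and
leave the other bundles unchanged. On the complement $X_2$ of the support
of $T$, take the trivial deformation. Over $X_1\cap X_2$ we have
$E=E^-\oplus F$, so $w$ can be viewed as a section of $\cHom(P,E^-)$ which
vanishes on $E^-$. The automorphism $1+\epsilon w$, where $\epsilon^2=0$,
glues the two deformations. The result has class in $H^1(\cHom(P,E_0))$ and
induces the given deformation of $T$. This proves our first assertion.

It remains to make the class orthogonal to $N$. Consider the map
$$
\cHom(L^{\oplus s},(L^{-1})^{\oplus s})\lra\cHom(P,E_0),\qquad
b\mapsto vb\xi.
$$
The endomorphisms in its image kill $F_0$ and $E^-$ and take values in
$F\cap E_0$. Cocycles with values in it therefore deform $E$ with its four
subbundles, and leave the pair unchanged. A class in $H^1(\cHom(P,E_0))$
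pairs with $N$ through $\bar N$. By Lemma \ref{lem:corner} and Serre
duality, every linear form on $\bar N$ is given by one of these cocycles.
Subtracting it, we obtain a tangent vector to $\widetilde S$ with the
required image in $T\cP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:families}]
Replace our point by a very general point of the same component of
$\widetilde S$. This component dominates $Z$, and (i) still holds, since it
depends only on (\ref{eq:cost}) and its dual. By Lemma \ref{lem:dominant}
the pair is now general, so it has a $\Lambda n$-test divisor of degree at
most $700a\sigma\g$. By semicontinuity, $F/F_0$ and $(E_0/E^-)^\vee$ have
no sections. Hence
$$
H^0(P)\lra H^0(E^+),\qquad H^0(P')\lra H^0((E^-)^\vee)
$$
are injective, which gives (ii). Since the identity of $E$ induces $\psi$,
it also gives (iii).
\end{proof}

\section{Coherent systems with $k\le\Lambda n$}\label{sec:systems}

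In this section $1\le k\le\Lambda n$ and $d\ge(1-\ep_0)n\g$. We write
$\chi=d-n\g$, so that $k^\vee=k-\chi$.

\subsection{The Petri map}

\begin{definition}
An irreducible locally closed subset $W\subset G^s$ is \emph{admissible} if
one of the following holds:
\begin{itemize}
\item[(A)] $W$ meets $G^\Lambda(n,d,k)$;
\item[(B)] $k^\vee\le\ep_0n/\delta$, and the fibre of $W$ over a general
point $E$ of its image in $M(n,d)$ is dense in $\Gr(k,H^0(E))$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:petri}
Let $W$ be admissible, with $\dim W\ge\beta-\frac14\ep_0n\g$, and let
$(E,V)$ be a very general point of $W$. Then the Petri map of $(E,V)$ is
injective. Moreover,
\begin{enumerate}
\item if $\chi>\ep_0n\g$, then $h^1(E)=0$;
\item if $\chi\le\ep_0n\g$, then $E$ has a $\Lambda n$-test divisor of
degree at most $700a\sigma\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
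Let $Z$ be the closure of the image of $W$ in $M(n,d)$, with codimension
$c$ and conormal space $N$, and put $j=h^1(E)$. The fibre of $W$ over $E$
has dimension at most $k(\chi+j-k)$, so
\begin{equation}\label{eq:upper}
c\le kj+\beta-\dim W\le kj+\tfrac14\ep_0n\g.
\end{equation}

(i) Suppose that $H^0(E^\vee)$ generates a subsheaf of rank $\rho\ge1$. By
(\ref{eq:mumax}) we have $j\le\delta\g\rho$, so
$kj\le\frac12\ep_0n\g\rho$. Multiplying $H^0(E)$ by $\rho$ generically
independent sections of $E^\vee$, we get from Lemma \ref{lem:conormal}(i)
that $c\ge\rho\,h^0(E)>\ep_0n\g\rho$. This contradicts (\ref{eq:upper}).

(ii) By (\ref{eq:mumax}), a subsheaf of $E$ or of $E^\vee$ of rank $\rho$
has at most $2\ep_0\g\rho$ independent sections. In particular
$j\le2\ep_0n\g$, and (\ref{eq:upper}) gives $c\le\sigma^3n^2\g$. Take $F_0$
and $F_0'$ as in Proposition \ref{prop:families}, and put
$$
k_0=\dim(V\cap H^0(F_0)),\qquad j_0=h^0(F_0').
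$$
The images of $V$ in $H^0(P)$ and of $H^0(E^\vee)$ in $H^0(P')$ have
dimensions $k-k_0\le\Lambda n$ and $j-j_0$. By part (ii) of that
proposition, their tensor product embeds in $H^0(P\ox P')$. It lands in the
image of $N$, by Lemma \ref{lem:conormal}(i). Using also part (i) of the
proposition, we find
\begin{equation}\label{eq:lower}
c\ge(k-k_0)(j-j_0)+3\sigma n\g\max\{r,r'\}.
\end{equation}

Clearly $kj_0\le2\Lambda\ep_0n\g r'$. We claim that
$k_0j\le2\Lambda\ep_0n\g r$. In case (A) this follows from
$k_0\le\Lambda r$. In case (B), $V$ is a general subspace of $H^0(E)$, so
$k_0\le k\,h^0(F_0)/h^0(E)$ and
$$
k_0j\le h^0(F_0)\Big(k-\frac{k\chi}{h^0(E)}\Big).
$$
For $\chi\ge0$ the right hand side is at most $2\ep_0\g r\cdot\Lambda n$.
For $\chi<0$ it is at most $\delta\g r\cdot k^\vee\le\ep_0n\g r$. This
proves the claim.

Comparing (\ref{eq:upper}) and (\ref{eq:lower}), we now obtain
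$$
3\sigma\max\{r,r'\}\le\sigma^3\max\{r,r'\}+\tfrac14\ep_0.
$$
Hence $r=r'=0$, and Proposition \ref{prop:families}(iii) gives the test
divisor. Since $k\le\Lambda n$, the Petri map is injective.
\end{proof}

\subsection{Hecke modifications}

Put $e=\lfloor n/2\rfloor$. To compare different components we need two
lemmas of linear algebra. The second is of the same kind as the
connectedness theorems of Debarre \cite{De}, and we prove it directly.

\begin{lemma}\label{lem:nine}
There are nine subspaces of $\CC^n$ of dimension $e$ such that every
endomorphism which preserves all of them is scalar.
\end{lemma}

\begin{proof}
If $n=2e$, it is enough to take the two summands of $\CC^e\oplus\CC^e$, the
diagonal, and the graphs of two generators of the matrix algebra. If
$n=2e+1$, take these five subspaces in a hyperplane. Add two couples of
subspaces whose intersections are distinct lines outside the hyperplane.
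\end{proof}

\begin{lemma}\label{lem:connected}
Let $\WW=\WW_1\oplus\dots\oplus\WW_\ell$ with $\dim\WW_i=n$, and let
$\Gamma\subset\WW$ be a subspace of dimension $\chi+\ell e\ge k$. Put
$j_1=\max\{k^\vee,0\}+1$, and suppose that
$\ell\ge2\lceil k/e\rceil\lceil j_1/e\rceil$. Consider the variety of
collections $(C_1,\dots,C_\ell,V)$, where $C_i\subset\WW_i$ has codimension
$e$ and $V\subset\Gamma\cap\bigoplus C_i$ has dimension $k$. This variety
is non-empty and connected.
\end{lemma}

\begin{proof}
Let $\Gamma$ vary in its Grassmannian $\GG$. The total space $I$ is a tower
of Grassmann bundles, so it is smooth, irreducible and projective. Put
$C=\bigoplus C_i$ and
$$
V'=(\WW/(\Gamma+C))^*\subset\bigoplus(\WW_i/C_i)^*.
$$
The map $I\to\GG$ is smooth at a point if and only if
$\bigoplus\Hom(C_i,\WW_i/C_i)$ maps onto $\Hom(V,\WW/(\Gamma+C))$, that is,
if and only if
\begin{equation}\label{eq:local}
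V\ox V'\lra\bigoplus C_i\ox(\WW_i/C_i)^*
\end{equation}
is injective. We claim that this fails only in codimension at least $2$.

The locus where $\dim V'=j$ has codimension $j(j-k^\vee)$, so we can
suppose that $j\le j_1$. For fixed $C$, this locus is a fibre bundle over
the variety of all $(V,V')$, since the stabiliser of $C$ in
$\mathrm{GL}(\WW)$ acts transitively on the latter. Represent $V$ and $V'$
by maps $\CC^k\to C_i$ and $\CC^j\to(\WW_i/C_i)^*$. Using coordinate
projections, we see that, for general maps, any given
$\lceil k/e\rceil\lceil j/e\rceil$ indices $i$ already make
(\ref{eq:local}) injective. There are two disjoint sets of indices of this
size, and they involve independent variables. This proves the claim.

In particular $I\to\GG$ is surjective, and the finite part of its Stein
factorisation is unramified in codimension one. By purity of the branch
locus it is \'etale. As $\GG$ is simply connected, all fibres of $I\to\GG$
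are connected.
\end{proof}

\begin{proposition}\label{prop:unique}
The space $G^s$ has exactly one admissible irreducible component. It has
dimension $\beta$ and meets $G^\Lambda(n,d,k)$. If
$k\ge(1+\frac1\Lambda)n$, it meets $U(n,d,k)$.
\end{proposition}

\begin{proof}
Admissible components have dimension $\beta$ by Proposition
\ref{prop:petri}. Put $p=\Lambda^3$. We first construct a non-empty
irreducible subset $W_0\subset G^s$ whose closure contains every admissible
component. We shall also arrange that, for some $(E,V)\in W_0$ and some
reduced divisor $D_0$ of degree $p$, the map
\begin{equation}\label{eq:framed}
V\ox H^0(E^\vee(D_0))\lra H^0(E\ox E^\vee(D_0))
\end{equation}
is injective.

If $\chi>\ep_0n\g$, let $W_0$ be the Grassmann bundle over the set of
stable bundles with $h^1=0$. Both requirements follow from Proposition
\ref{prop:petri}(i) and Corollary \ref{cor:general}.

Now suppose that $|\chi|\le\ep_0n\g$, and put
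$\ell=9\lfloor700a\sigma\g\rfloor$. Then $\sigma\g\le\ell\le\g/(10a)$.
Since $e\ge n/3$ and $j_1\le2\ep_0n\g$, the numerical hypotheses of Lemma
\ref{lem:connected} hold. Consider the irreducible stack of couples
$(\hE,D)$, where $D=x_1+\dots+x_\ell$ is reduced and $\hE$ is a bundle of
rank $n$ and degree $d+\ell e$. By Proposition \ref{prop:test}(i) with
$m=2\ell$, it has a dense open substack $\cR$ on which
\begin{itemize}
\item $\hE$ satisfies Corollary \ref{cor:general}, and
$h^1(\hE)=h^0(\hE(-D))=0$;
\item for some $D_0$ as above, the pair $\hE(-D-D_0)\subset\hE$ has a
$\Lambda n$-test divisor.
\end{itemize}
Let $\cF\to\cR$ parametrise the coherent systems $(E,V)$ of type $(n,d,k)$
such that $\hE(-D)\subset E\subset\hE$ and $\hE/E$ has length $e$ at each
$x_i$.

Each such $E$ is stable, since its proper subbundles satisfy
$\mu(E/F)-\mu(F)\ge\g-\ell>0$. The map (\ref{eq:framed}) is injective, and
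so therefore is the Petri map. The morphism $\cF\to G^s$ is smooth, as
$\hE$ is obtained from $E$ by choosing $D$ and a subspace of dimension $e$
in each fibre $E_{x_i}$. Hence $\cF$ is smooth. It is proper over $\cR$,
and its fibres are non-empty and connected by Lemma \ref{lem:connected},
applied to $H^0(\hE)\subset\bigoplus\hE_{x_i}$. So $\cF$ is irreducible. We
take $W_0$ to be its image.

Let $W$ be an admissible component, and use the notation of the proof of
Proposition \ref{prop:petri}. By (\ref{eq:upper}) we have $c\le kj$, so the
Petri map identifies $V\ox H^0(E^\vee)$ with $N$. Every non-zero
$\phi\in N$ is therefore non-scalar at some point of a test divisor for
$E$, which has degree at most $\ell/9$. Use each of its points nine times.
By Lemma \ref{lem:nine}, we find points $x_1,\dots,x_\ell$ and subspaces
$A_i\subset E_{x_i}$ of dimension $e$ such that
\begin{equation}\label{eq:hecke}
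N\lra\bigoplus\Hom(A_i,E_{x_i}/A_i)\ox K_{x_i}
\end{equation}
is injective. The same then holds for general $x_i$ and $A_i$.

Let $\hE\subset E(D)$ be the sheaf of sections with polar parts in the
$A_i$. The map (\ref{eq:hecke}) is dual to the map which sends a variation
of $E$ inside this fixed $\hE$ to the normal space of $Z$. So these
variations are transverse to $Z$. Equivalently, the bundles $\hE$ obtained
by varying $E\in Z$ and the $A_i$ form a dominant family. Thus the general
point of $W$ lies in $W_0$, as required.

In both cases $W_0$ is open, so its closure is a component. It remains to
show that it meets $G^\Lambda(n,d,k)$, and $U(n,d,k)$ when
$k\ge(1+\frac1\Lambda)n$. The injectivity of (\ref{eq:framed}) means that
$$
H^1((\cEnd E)(-D_0))\lra\Hom(V,H^1(E(-D_0)))
$$
is surjective. So every first order variation of the evaluation map
$V\to E|_{D_0}$ is induced by a deformation of $(E,V)$. As $W_0$ is smooth,
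it contains systems for which evaluation at $D_0$ is, in suitable bases, a
general collection of $p$ linear maps $\CC^k\to\CC^n$. The first $\Lambda$
of these are jointly injective, so $(E,V)\in G^\Lambda(n,d,k)$.

Finally, let $k\ge(1+\frac1\Lambda)n$, and suppose that a subspace of $V$
of dimension $k_1$ generates a subsheaf of rank $n_1<k_1n/k$. Then all $p$
maps have rank at most $n_1$ on this subspace. For a fixed subspace, the
number of conditions this imposes on the maps is
$$
p(k_1-n_1)(n-n_1)>p\,\frac{n(k-n)}{k^2}\,k_1(k-k_1)\ge k_1(k-k_1).
$$
This exceeds the dimension of $\Gr(k_1,k)$, so for general maps there is no
such subspace. Hence $(E,V)\in U(n,d,k)$.
\end{proof}

\subsection{The moduli spaces}

\begin{theorem}\label{thm:systems}
Suppose that Conditions \ref{cond} hold, that $1\le k\le\Lambda n$ and that
$d\ge(1-\ep_0)n(g-1)$.
\begin{enumerate}
\item $G^\Lambda(n,d,k)$ is a non-empty irreducible local complete
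intersection of dimension $\beta(n,d,k)$. Its singular locus has
codimension greater than $\frac14\ep_0n(g-1)$. In particular it is normal
and locally factorial.
\item If $k^\vee\le\ep_0C_0^{-1}n\log g$, then $G^\Lambda(n,d,k)$ is dense
in $G^s(n,d,k)$, which is therefore irreducible of dimension
$\beta(n,d,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first assertion follows from Proposition \ref{prop:unique}. For the
second, apply Proposition \ref{prop:petri} to the components of the
singular locus, along which the Petri map is not injective. The codimension
is at least $4$, so the last assertion follows from Serre's criterion and
\cite[XI, 3.14]{SGA2}.

(ii) The fibres of $G^s\to B(n,d,k)$ are Grassmannians. Under the
hypothesis on $k^\vee$, every component of $G^s$ is therefore admissible by
(B), and we apply Proposition \ref{prop:unique} again.
\end{proof}

\begin{corollary}\label{cor:U}
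Under the hypotheses of Theorem \ref{thm:systems}, suppose that $k\ge n$.
If $U(n,d,k)$ is non-empty, it has the properties listed in Theorem
\ref{thm:systems}(i). It is non-empty when $k\ge(1+\frac1\Lambda)n$.
\end{corollary}

\begin{proof}
It is an open subset of $G^\Lambda(n,d,k)$. The non-emptiness is part of
Proposition \ref{prop:unique}.
\end{proof}

This proves Theorem \ref{thm:main1}, with $\ep=\ep_0/4$ and
$n_0=1/\sigma$.

\section{Applications to Brill-Noether loci}\label{sec:loci}

We finish by passing from coherent systems to bundles.

\begin{theorem}\label{thm:loci}
Suppose that Conditions \ref{cond} hold, and that
$$
1\le k\le\Lambda n-1,\qquad1\le k^\vee\le\ep_0C_0^{-1}n\log g-1.
$$
Then
\begin{enumerate}
\item $B(n,d,k)$ is non-empty and irreducible of dimension $\beta(n,d,k)$;
\item the singular locus of $B(n,d,k)-B(n,d,k+1)$ has codimension greater
than $\frac14\ep_0n(g-1)$;
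\item $B(n,d,k)$ is normal and Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $-\chi\le k^\vee\le\ep_0n/\delta\le\ep_0n\g$, so the results of
section \ref{sec:systems} apply.

(i) By Theorem \ref{thm:systems}(ii), the image $B(n,d,k)$ of $G^s$ is
non-empty and irreducible. Since $k^\vee\ge1$, its general member has
$h^0=k$ \cite[Lemma 11.2]{BGMN}. So it has the same dimension as $G^s$.

(ii) At a point with $h^0(E)=k$, the locus is smooth when the Petri map is
injective. Every irreducible locally closed subset of $G^s$ on which
$h^0(E)=k$ is admissible by (B), so Proposition \ref{prop:petri} applies.

(iii) A determinantal locus of the expected dimension in a smooth variety
is Cohen-Macaulay. Theorem \ref{thm:systems}(ii) applies also with $k+1$ in
place of $k$, and shows that $B(n,d,k+1)$ has codimension at least
$k+k^\vee+1\ge3$ in $B(n,d,k)$. Normality follows from (ii) and Serre's
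criterion.
\end{proof}

Theorem \ref{thm:main2} follows on replacing $\Lambda$ by $\Lambda+1$ and
taking $\ep=\ep_0/(2C_0)$.

\begin{remark}
It is asked in \cite[section 2]{N} whether the components of $B(n,d,k)$
constructed in \cite{T} and \cite{M} coincide. In the range of Theorem
\ref{thm:loci} they do, whenever both are defined. If moreover
$k\ge(1+\frac1\Lambda)n$, then $(E,H^0(E))$ is $\alpha$-stable for all
$\alpha>0$ when $E$ is general in $B(n,d,k)$. So $B(n,d,k)$ is birational
to a component of every moduli space in the family $G_0,\dots,G_L$.
\end{remark}

\begin{remark}
The lower bound on the rank comes from section \ref{subsec:pair}, where we
remove from $E$ a non-zero subbundle whose rank is a small fraction of $n$.
The bound on $k^\vee$ in Theorem \ref{thm:loci} is used to control the
product $k_0j$ in (\ref{eq:lower}). Any improvement of the constant
$\delta$ in Corollary \ref{cor:R} would widen that range in proportion.
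\end{remark}

\end{document}
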